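\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{{\cal F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The critical integrability of terminal values\\ for systems of BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We determine how integrable the terminal value of a system of BSDEs with a Lipschitz generator has to be. To the principal part $h(z)$ of the generator we attach a number $\rho(h)$, the slowest exponential rate at which a convex body can expand under the flows of $\dot y=h(yu)$, $|u|\le1$. The system is uniquely solvable for every terminal value in $L\exp(\mu\sqrt{2\log(1+L)})$ if $\mu>\rho(h)\sqrt T$. For every $h$, we show that this fails if $\mu<\rho(h)\sqrt T$. For linear systems, $\rho(h)$ is the maximal Lyapunov exponent of a switched differential equation. The known scalar results for Lipschitz generators, including the critical case, are also extended to every dimension.

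{\bf AMS Subject Classification}: 60H10, 34D08

{\bf Key Words} System of backward stochastic differential equations, weak integrability, critical exponent, Lyapunov exponent, convex body.

\section{Introduction}

This paper concerns the system of backward stochastic differential equations (BSDEs)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,
\end{equation}
in which $Y$ takes values in $\R^n$ and $Z$ in $\R^{n\times d}$. The generator is always assumed to satisfy
\begin{equation}\label{lip}
|f(t,0,0)|\le\alpha_t,\qquad |f(t,y,z)-f(t,y',z')|\le\kappa(|y-y'|+|z-z'|),
\end{equation}
with a deterministic $\alpha\in L^1(0,T)$ and a constant $\kappa>0$.

The system is uniquely solvable for $\xi\in L^p$ with $p>1$ \cite{PP,BDHPS}, and for $\xi\in L^1$ under a sublinear growth condition in $z$ \cite{BDHPS}. We ask where, between these two spaces, solvability stops when the growth is linear. Put
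$$\psi_\mu(x)=x\exp\big(\mu\sqrt{2\log(1+x)}\big),\qquad \mu\ge0,\ x\ge0 .$$
For $n=1$ and $|f|\le\alpha_t+\beta|y|+\gamma|z|$, Hu and Tang \cite{HT} proved existence when $\E\psi_\mu(|\xi|)<\infty$ for some $\mu>\gamma\sqrt T$, and gave a counterexample below this value. (Their $\Psi_\lambda$ is $\psi_\mu$ with $\mu=\lambda^{-1/2}$.) Buckdahn, Hu and Tang \cite{BHT} proved uniqueness, and Fan and Hu \cite{FH} treated $\mu=\gamma\sqrt T$. Later work is surveyed in \cite{FHT}. These existence proofs rest on the scalar comparison theorem, and we know of no corresponding result for $n\ge2$.

For systems, $\gamma$ has to be replaced by a dynamical invariant. Let $h:\R^{n\times d}\to\R^n$ be Lipschitz and positively homogeneous of degree one. It will be the principal part of $f$ for large $z$. For a row vector $u\in\R^{1\times d}$, let $\phi^u_s$ be the flow on $\R^n$ of
$$\dot y=h(yu).$$
A \emph{body} is a compact convex subset of $\R^n$ with $0$ in its interior. A body $K$ has \emph{rate} $a\ge0$ if $\phi^u_s(K)\subset e^{as}K$ for all $s\ge0$ and $|u|\le1$. We define
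$$\rho(h)=\inf\{a\ge0:\ \text{some body has rate }a\}.$$
Our main result, Theorem \ref{main}, is that the critical exponent is
$$\mu=\rho(h)\sqrt T .$$
Above this value, (\ref{bsde}) is uniquely solvable whenever $\E\psi_\mu(|\xi|)<\infty$ and $f-h=O(1+|y|)+o(|z|)$. Below it, solvability fails for $f=h$ and for all perturbations of $h$ of sublinear power growth. When $h$ is linear, it also fails for every $f=h(z)+f_0(t,y)$. This last class contains the adjoint equations of linear control systems with constant diffusion matrices.

\begin{remark}\rm
The unit ball shows that $\rho(h)\le\max_{|z|=1}|h(z)|$. Equality holds for $n=1$, which gives back the threshold of \cite{HT}. Systems behave differently in several ways.
\begin{itemize}
\item If $d=1$ and $h(z)=Az$, only the real parts of the eigenvalues of $A$ matter. If $d\ge2$, the threshold depends on how the coefficient matrices fail to commute (Example \ref{linear}).
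\item For nonlinear $h$, the threshold can be positive although every trajectory of the control system is bounded (Example \ref{ham}).
\item At the critical exponent, solvability can hold (Corollary \ref{cor}) or fail (Example \ref{jordan}).
\end{itemize}
Unlike the existence theorem of \cite{HT}, our results require a Lipschitz generator. For nonlinear $h$, we do not claim the negative result under arbitrary perturbations of order $|y|$.
\end{remark}

For the positive result we apply It\^o's formula to the gauge of a body. Its curvature absorbs every component of $Z$ except one of the form $Yq$, and this leaves a scalar inequality. The curvature term is used in a related way in \cite{BQR,BDHPS}. The scalar test function is a variant of that of \cite{FH}, and the use of short time intervals for uniqueness comes from \cite{BHT}. For the negative result we show that, over short times, the BSDE can imitate both the flows $\phi^u$ and the operation of taking convex hulls. Norms adapted to a family of matrices go back to Rota and Strang \cite{RS}, and moment growth for linear It\^o equations is studied in \cite{AOP}.

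We now fix the notation. The Brownian motion $W$ is $d$-dimensional, $(\F_t)$ is its augmented filtration, and generators are predictable. Matrices carry the Euclidean norm, $z_k$ is the $k$-th column of $z$, and $z^i$ is its $i$-th row. The closed unit ball of $\R^n$ is $B$, and $C$ denotes a constant that may change from line to line. For a bounded predictable row vector $q$ we write
$$M^q_t=\exp\Big(\int_0^tq_s\,dW_s-\frac12\int_0^t|q_s|^2ds\Big).$$
We use without comment that $x\le\psi_\mu(x)\le C(1+x^p)$ for $p>1$, and that $\psi_\mu(c(x+x'))\le C(\psi_\mu(x)+\psi_\mu(x'))$ for fixed $c>0$.

\begin{definition}
A solution is a predictable pair $(Y,Z)$ satisfying (\ref{bsde}), with $Y$ continuous and $\int_0^T|Z_t|^2dt<\infty$ a.s. It is \emph{admissible} if for each $t_0\in(0,T)$ there is $\eps>0$ such that $\psi_\eps(|Y|)$ is of class (D) on $[t_0,T]$.
\end{definition}

This class contains the uniqueness class of \cite{BHT}. It also contains every solution with $Y\in{\cal S}^p$ for some $p>1$, that is, with $\E\sup_t|Y_t|^p<\infty$. We write $(Y^j,Z^j)$ for the square-integrable solution with terminal value $\xi{\bf 1}_{\{|\xi|\le j\}}$.

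We shall use the following estimate \cite[Proposition 3.2]{BDHPS}. If $dU=-F\,dt+V\,dW$ on $[t_1,t_2]$, $U\in{\cal S}^p$ with $p>1$, and $|F_t|\le g_t+\kappa(|U_t|+|V_t|)$, then
\begin{equation}\label{Lp}
\E\Big[\sup_t|U_t|^p+\Big(\int_{t_1}^{t_2}|V_t|^2dt\Big)^{p/2}\Big|\F_{t_1}\Big]\le C\,\E\Big[|U_{t_2}|^p+\Big(\int_{t_1}^{t_2}g_t\,dt\Big)^p\Big|\F_{t_1}\Big],
\end{equation}
where $C=C(p,\kappa,T)$. The conditional form follows by applying the cited result to ${\bf 1}_AU$, $A\in\F_{t_1}$.

Section 2 treats $f=h$ and shows that no a priori estimate holds below the critical exponent. Section 3 proves existence and uniqueness under a condition involving a gauge. Section 4 combines the two.

\section{Typical Case}

In this section the generator is $h(z)$. The flows are positively homogeneous, and $\phi^0_s$ is the identity. We start with a way of producing bodies. The intersection used below is a standard device of nonlinear Perron--Frobenius theory.

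\begin{proposition}\label{cyclic}
Let $a\ge0$ and $s_0>0$. Let $(K_s)_{0\le s\le s_0}$ be closed convex sets such that
$$B\subset K_0,\qquad K_{s_0}\subset e^{as_0}B,\qquad \phi^u_r(K_s)\subset K_{s+r}\quad(s+r\le s_0,\ |u|\le1).$$
Then $\rho(h)\le a$.
\end{proposition}

\begin{proof}
Taking $u=0$ shows that the sets increase. Hence $K=\bigcap_se^{-as}K_s$ is a body, with $e^{-as_0}B\subset K\subset B$. Let $y\in K$ and $r,s\in[0,s_0]$. We claim that $\phi^u_r(y)\in e^{a(r-s)}K_s$.

If $s\ge r$, this follows from $y\in e^{a(r-s)}K_{s-r}$. If $s<r$, then $y\in e^{a(r-s-s_0)}K_{s_0-r+s}$, so
$$\phi^u_{r-s}(y)\in e^{a(r-s-s_0)}K_{s_0}\subset e^{a(r-s)}K_0,$$
and we apply $\phi^u_s$. Thus $\phi^u_r(K)\subset e^{ar}K$ for $r\le s_0$, and for all $r$ by iteration.
\end{proof}

\begin{proposition}\label{amplify}
Let $0\le a<\rho(h)$, $\ell\in(0,T]$ and $\sigma>0$. There exist a predictable $q$ with $|q|\le\sigma$ and a square-integrable solution on $[0,\ell]$, with generator $h$, such that
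$$|Y_\ell|\le M^q_\ell\qquad\text{and}\qquad |Y_0|>e^{a\sigma\ell}.$$
\end{proposition}

\begin{proof}
For $0<t\le\ell$, let $D^\circ_t$ be the set of initial values $Y_0$ of square-integrable solutions on $[0,t]$ such that $|Y_t|\le M^q_t$ for some predictable $q$ with $|q|\le\sigma$. Let $D_t$ be its closure. Constant solutions show that $B\subset D_t$.

Such a triple $(q,Y,Z)$ can be \emph{copied} onto $[r,r+t]$ by taking the same functionals of $W_{r+\cdot}-W_r$. The copy solves the same equation, and its value at time $r$ is the constant $Y_0$.

\emph{Step 1: $\phi^u_{\sigma r}(D_t)\subset D_{t+r}$ for $|u|\le1$.} Let $y\in D_t^\circ$ and copy a corresponding triple onto $[r,r+t]$. Set $q=\sigma u$ on $[0,r]$. By homogeneity, the copied solution multiplied by $M^q_r$ is still a solution. We extend it to $[0,r]$ by
$$Y_s=M^q_s\,\phi^u_{\sigma(r-s)}(y),\qquad Z_s=\sigma Y_su .$$
It\^o's formula gives $dY_s=-h(Z_s)\,ds+Z_s\,dW_s$. The resulting solution is square integrable, $|Y_{r+t}|\le M^q_{r+t}$, and $Y_0=\phi^u_{\sigma r}(y)$. The claim follows by continuity of the flow. In particular, $D_t$ increases with $t$.

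\emph{Step 2: if $t<t'$, then $D_{t'}$ contains every segment with endpoints in $D_t$.} Let $y_1,y_2\in D_t^\circ$, $p\in(0,1)$ and $0<r<t'-t$. Choose $A\in\F_r$ with $\mathbb P(A)=p$. On $[r,r+t]$, use a copy of the triple for $y_1$ on $A$, and a copy of the triple for $y_2$ on $A^c$. On $[0,r]$, set $q=0$ and solve the BSDE with terminal value $y_1{\bf 1}_A+y_2{\bf 1}_{A^c}$. Then $Y_0\in D_{t+r}\subset D_{t'}$, and (\ref{Lp}) gives
$$|Y_0-py_1-(1-p)y_2|\le\E\int_0^r|h(Z_s)|\,ds\le C\sqrt r .$$
Let $r\to0$, and then pass to closures.

\emph{Step 3.} Choose $a'\in(a,\rho(h))$ and $\ell'<\ell$ with $a'\ell'\ge a\ell$. Put $s_0=\sigma\ell'$ and
$$K_s=\bigcap_{s/\sigma<t\le\ell}D_t,\qquad 0\le s\le s_0 .$$
These closed sets contain $B$. They are convex by Step 2, and $\phi^u_r(K_s)\subset K_{s+r}$ by Step 1. Since $a'<\rho(h)$, Proposition \ref{cyclic} shows that $K_{s_0}\not\subset e^{a's_0}B$. Hence $D_\ell$, and so $D_\ell^\circ$, has a point of norm greater than $e^{a\sigma\ell}$.
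\end{proof}

We next bound the size of these terminal values.

\begin{proposition}\label{cost}
Let $|q|\le\sigma$, $\delta\ge0$ and $R=e^{\delta\sigma^2}$. Then
$$\E\,\psi_\mu(RM^q_\ell)\le 2e^{2\mu+\mu^2/2}\,R\,\exp\big(\mu\sigma\sqrt{\ell+2\delta}\big).$$
\end{proposition}

\begin{proof}
Under $\tilde{\mathbb P}=M^q_\ell\cdot\mathbb P$, the process $\tilde W=W-\int q^\top ds$ is a Brownian motion on $[0,\ell]$. Put $G=\sigma^{-1}\int_0^\ell q\,d\tilde W$. Then $\tilde\E e^{c|G|}\le2e^{c^2\ell/2}$ for $c\ge0$, and $\log M^q_\ell\le\sigma G+\sigma^2\ell/2$. Therefore
$$\sqrt{2\log(1+RM^q_\ell)}\le2+\sqrt{\sigma^2(\ell+2\delta)+2\sigma|G|}\le2+\sigma\sqrt{\ell+2\delta}+\frac{|G|}{\sqrt\ell}.$$
It remains to note that $\E\psi_\mu(RM^q_\ell)=R\,\tilde\E\exp\big(\mu\sqrt{2\log(1+RM^q_\ell)}\big)$.
\end{proof}

\begin{theorem}\label{noestimate}
Let $0\le\mu<\rho(h)\sqrt T$. There are $\xi_k\in L^2$ with $\E\psi_\mu(|\xi_k|)\to0$ whose square-integrable solutions, for the generator $h$, have initial values tending to infinity in norm.
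\end{theorem}

\begin{proof}
Choose $\mu/\sqrt T<a'<a<\rho(h)$. Take the solution of Proposition \ref{amplify} with $\ell=T$ and $\sigma=k$, and multiply it by $e^{-a'kT}$. Its initial value has norm at least $e^{(a-a')kT}$. Since $\psi_\mu(cx)\le c\psi_\mu(x)$ for $c\le1$, Proposition \ref{cost} gives $\E\psi_\mu(|\xi_k|)\le C\exp(k\mu\sqrt T-ka'T)\to0$.
\end{proof}

\begin{example}\label{linear}\rm
Let $h(z)=\sum_kA_kz_k$ and $A(u)=\sum_ku_kA_k$, so that $h(yu)=A(u)y$. Let $\Sigma_s$ be the set of products $e^{s_1A(u^1)}\cdots e^{s_mA(u^m)}$ with $s_i\ge0$, $\sum s_i=s$ and $|u^i|\le1$. Then
\begin{equation}\label{jsr}
\rho(h)=\lim_{s\to\infty}\frac1s\log\sup_{\Pi\in\Sigma_s}|\Pi| ,
\end{equation}
where the limit exists by submultiplicativity. Indeed, a body of rate $a$ gives $|\Pi|\le Ce^{as}$ on $\Sigma_s$. Conversely, if $a$ exceeds the limit, the closed convex hull of the sets $e^{-as}\Pi B$, for $s\ge0$ and $\Pi\in\Sigma_s$, is a body of rate $a$.

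For $d=1$, it follows that $\rho(h)$ is the largest absolute value of the real part of an eigenvalue of $A_1$. For $d\ge2$, the eigenvalues of the matrices $A(u)$ do not determine $\rho(h)$. Take
$$A(u)=\begin{pmatrix}0&u_1&0\\u_2&0&u_1\\0&-u_2&0\end{pmatrix}.$$
Every $A(u)$ is nilpotent. However, $e^{sA_1}e^{sA_2}e^{-sA_1}e^{-sA_2}=I+s^2{\rm diag}(1,-2,1)+O(s^3)$ has spectral radius greater than one for small $s>0$. Hence $\rho(h)>0$.
\end{example}

\begin{example}\label{ham}\rm
Let $n=2$ and $d=1$. Let $H$ be even, positively homogeneous of degree one, and positive and smooth away from $0$. Put $h=(-H\partial_2H,\,H\partial_1H)^\top$. Then $h(yu)=u\,h(y)$, so every controlled trajectory stays on a level curve of $H$. The flow $\phi^1$ runs around these curves with a common period $s_0$. Nevertheless,
$$\rho(h)=0\quad\text{if and only if}\quad H\text{ is convex}.$$
If $H$ is convex, $\{H\le1\}$ is a body of rate $0$. If it is not, the maximum $\theta$ of $H$ on the convex hull of $\{H\le1\}$ exceeds $1$. Let $K$ have rate $a$, and let $c$ be the largest number with $\{H\le c\}\subset K$. Then $K$ contains a point at which $H=\theta c$. So $e^{as_0}K$ contains the whole level curve through that point, and hence the set $\{H\le\theta c\}$. By maximality of $c$, we get $a\ge s_0^{-1}\log\theta>0$.
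\end{example}

\section{Sufficient Condition}

A \emph{gauge} is a convex, positively homogeneous function $N:\R^n\to\R$ that is positive away from $0$. We call it \emph{round} if it is $C^2$ away from $0$ and its Hessian has rank $n-1$ there. The gradient $\nabla N$ is regarded as a row vector, and it is bounded. For a round gauge, $\nabla N(y)y=N(y)$ and the kernel of $D^2N(y)$ is $\R y$. By compactness there is $c>0$ such that
\begin{equation}\label{round}
D^2N(y)[v,v]\ge c|v|^2/|y|\qquad\text{whenever }\nabla N(y)v=0 .
\end{equation}

\begin{proposition}\label{apriori}
Let $N$ be a round gauge, let $\beta,\gamma\ge0$, and let $\alpha\in L^1(0,T)$ be deterministic and nonnegative. Suppose that $dU=-F\,dt+V\,dW$ on $[t_1,t_2]$ and that, where $U\ne0$,
\begin{equation}\label{drift}
\nabla N(U)F-\frac12\sum_kD^2N(U)[V_k,V_k]\le\alpha_t+\beta N(U)+\gamma|\nabla N(U)V| .
\end{equation}
Let $\mu>0$ satisfy $\mu^2\ge\gamma^2(t_2-t_1)$, and put $m(t)=(\mu^2-\gamma^2(t_2-t))^{1/2}$. If $\psi_\mu(|U|)$ is of class (D), then
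$$\psi_{m(t)}(|U_t|)\le C\big(1+\E[\psi_\mu(|U_{t_2}|)\,|\,\F_t]\big),\qquad t_1\le t\le t_2,$$
where $C$ depends only on $N,\beta,\gamma,\mu,T$ and $\|\alpha\|_{L^1}$.
\end{proposition}

\begin{proof}
Let $\chi$ be a convex $C^2$ function with $\chi=3$ on $[0,2]$ and $\chi(x)=x$ for $x\ge4$. Then $0\le\chi'\le1$, $\chi(x)\ge x$, and $\chi\circ N$ is $C^2$ on $\R^n$. Set
$$X_t=e^{\beta t}\chi(N(U_t))+\int_{t_1}^te^{\beta s}\alpha_s\,ds\ \ge3,\qquad \zeta_t=e^{\beta t}\chi'(N(U_t))\nabla N(U_t)V_t .$$
By It\^o's formula and (\ref{drift}), $X$ has martingale part $\int\zeta\,dW$ and drift at least $-\gamma|\zeta|$.

For $x\ge3$, write $w=\sqrt{2\log x}$ and
$$\varphi(t,x)=x\exp\big(m(t)(w+2)+\gamma^2t/2\big).$$
For $t>t_1$ we have $m>0$ and $m'=\gamma^2/(2m)$. Thus
$$\varphi_t=\frac{\gamma^2\varphi}{2m}(w+2+m),\qquad \varphi_x=\frac\varphi x\Big(1+\frac mw\Big),\qquad \varphi_{xx}=\frac{m\varphi}{x^2w}\Big(1+\frac mw-\frac1{w^2}\Big)>0 .$$
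We use the inequality $A^2/(A-b)\le A+2b$, valid for $A\ge1$ and $0\le b\le1/2$, with $A=1+m/w$ and $b=w^{-2}$. It gives $\varphi_x^2/\varphi_{xx}\le\varphi(w+m+2)/m$. Consequently
$$\varphi_t-\gamma\varphi_x|\zeta|+\tfrac12\varphi_{xx}|\zeta|^2\ge\varphi_t-\frac{\gamma^2\varphi_x^2}{2\varphi_{xx}}\ge0,$$
and $\varphi(t,X_t)$ is a local submartingale on every $[t,t_2]$ with $t>t_1$. Moreover
$$C^{-1}\psi_{m(t)}(|U_t|)\le\varphi(t,X_t)\le C(1+\psi_\mu(|U_t|)).$$
So it is of class (D), and it is a submartingale. This proves the estimate for $t>t_1$. Continuity gives it at $t_1$.
\end{proof}

\begin{proposition}\label{unique}
Let $\eps>0$. Suppose that $dU=-F\,dt+V\,dW$ on $[t_1,t_2]$, that $|F|\le\kappa(|U|+|V|)$, and that $\psi_\eps(|U|)$ is of class (D). If $\kappa^2(t_2-t_1)\le\eps^2$, there is $C_0=C_0(\kappa,\eps,T)$ such that, for every $k\ge1$,
\begin{equation}\label{incr}
k|U_t|\le C_0\big(1+\E[\psi_\eps(k|U_{t_2}|)\,|\,\F_t]\big).
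\end{equation}
Whatever the length of the interval, $U_{t_2}=0$ implies $U=0$. In particular, (\ref{bsde}) has at most one admissible solution.
\end{proposition}

\begin{proof}
Take $N=|\cdot|$. Put $e=U/|U|$ and $V^\perp=V-ee^\top V$. Then $\sum_kD^2N(U)[V_k,V_k]=|V^\perp|^2/|U|$, and
$$e^\top F\le\kappa|U|+\kappa|e^\top V|+\kappa|V^\perp|\le\Big(\kappa+\frac{\kappa^2}2\Big)|U|+\kappa|e^\top V|+\frac{|V^\perp|^2}{2|U|}.$$
So $(kU,kV,kF)$ satisfies (\ref{drift}) with $\alpha=0$, $\beta=\kappa+\kappa^2/2$ and $\gamma=\kappa$. Proposition \ref{apriori} gives (\ref{incr}).

If $U_{t_2}=0$, letting $k\to\infty$ shows that $U=0$. A longer interval is cut into finitely many short ones. Two admissible solutions therefore agree on every $[t_0,T]$ with $t_0>0$, and at time $0$ by continuity.
\end{proof}

The hypothesis of the next theorem involves only the matrices $z=yq$ of rank at most one.

\begin{theorem}\label{exist}
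Assume (\ref{lip}). Suppose that there are a round gauge $N$, constants $\beta,\gamma\ge0$ and a deterministic $\alpha'\in L^1(0,T)$ such that
\begin{equation}\label{radial}
\nabla N(y)f(t,y,yq)\le\alpha'_t+(\beta+\gamma|q|)N(y),\qquad y\ne0,\ q\in\R^{1\times d}.
\end{equation}
Let $\mu>0$, $\mu\ge\gamma\sqrt T$ and $\E\psi_\mu(|\xi|)<\infty$. Then (\ref{bsde}) has a unique admissible solution. It is the uniform limit in probability of the $Y^j$, and with $m(t)=(\mu^2-\gamma^2(T-t))^{1/2}$ it satisfies
\begin{equation}\label{bound}
\psi_{m(t)}(|Y_t|)\le\bar Y_t:=C\big(1+\E[\psi_\mu(|\xi|)\,|\,\F_t]\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an a priori bound.} Given $y\ne0$ and $z$, put $q=\nabla N(y)z/N(y)$ and $z^\perp=z-yq$. The columns of $z^\perp$ lie in the kernel of $\nabla N(y)$. Since $D^2N(y)y=0$, (\ref{round}) gives $\sum_kD^2N(y)[z_k,z_k]\ge c|z^\perp|^2/|y|$. By (\ref{lip}) and (\ref{radial}),
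\begin{align*}
\nabla N(y)f(t,y,z)&\le\alpha_t'+\beta N(y)+\gamma|\nabla N(y)z|+C|z^\perp|\\
&\le\alpha'_t+\beta'N(y)+\gamma|\nabla N(y)z|+\frac{c|z^\perp|^2}{2|y|}
\end{align*}
for some constant $\beta'$. Thus every solution satisfies (\ref{drift}), with the same $\gamma$. By Proposition \ref{apriori}, every $Y^j$ satisfies (\ref{bound}), with $C$ independent of $j$.

\emph{Step 2: convergence away from time $0$.} Fix $t_0>0$ and put $\eps=m(t_0)>0$. Let $[t_1,t_2]\subset[t_0,T]$ satisfy $\kappa^2(t_2-t_1)\le\eps^2$, and suppose that $Y^j_{t_2}$ converges in probability. For fixed $k$, the variables $\psi_\eps(k|Y^i_{t_2}-Y^j_{t_2}|)$ are bounded by a multiple of $\bar Y_{t_2}$. Hence they tend to $0$ in $L^1$ as $i,j\to\infty$. By (\ref{incr}) and Doob's inequality,
$$\mathbb P\Big(\sup_{[t_1,t_2]}|Y^i-Y^j|>2C_0/k\Big)\le\E\psi_\eps(k|Y^i_{t_2}-Y^j_{t_2}|)\longrightarrow0 .$$
As $k$ is arbitrary, $Y^j$ converges uniformly in probability on $[t_1,t_2]$. Starting from $t_2=T$, we cover $[t_0,T]$ in finitely many steps.

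\emph{Step 3: localization.} For $k>\bar Y_0$, let $\tau_k=T\wedge\inf\{t:\bar Y_t\ge k\}$. Then $\tau_k>0$ a.s., and $|Y^j|\le k$ on $[0,\tau_k]$. By Step 2, $Y^j_{\tau_k}$ converges in probability, hence in $L^2$. We apply (\ref{Lp}) with $p=2$ to the differences of the stopped solutions. It shows that $(Y^j_{\cdot\wedge\tau_k},Z^j{\bf 1}_{[0,\tau_k]})$ converges to a solution on $[0,\tau_k]$. These limits are consistent in $k$, and almost surely $\tau_k=T$ for large $k$. They define a solution of (\ref{bsde}) that satisfies (\ref{bound}) and is therefore admissible. Uniqueness is Proposition \ref{unique}.
\end{proof}

\begin{corollary}\label{cor}
Assume (\ref{lip}), and let $\E\psi_\mu(|\xi|)<\infty$ with $\mu>0$. In each of the following cases, (\ref{bsde}) has a unique admissible solution.
\begin{itemize}
\item[(i)] $|f(t,y,z)|\le\alpha_t+\beta|y|+\gamma|z|$ and $\mu\ge\gamma\sqrt T$.
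\item[(ii)] $|f^i(t,y,z)|\le\alpha_t+\beta|y|+\sum_j\gamma_{ij}|z^j|$ for all $i$, and $\mu>r\sqrt T$, where $r$ is the spectral radius of the nonnegative matrix $\Gamma=(\gamma_{ij})$. If $\Gamma$ is irreducible, $\mu=r\sqrt T$ is allowed.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), take $N=|\cdot|$.

In case (ii), first let $\Gamma$ be irreducible, with positive left and right Perron vectors $v$ and $w$. Put $D={\rm diag}(\sqrt{v_i/w_i})$. The positive vector $(\sqrt{v_iw_i})_i$ is an eigenvector, with eigenvalue $r$, of both $D\Gamma D^{-1}$ and its transpose. Hence $D\Gamma D^{-1}$ has operator norm $r$. The rows of $yq$ have norms $|y^j||q|$, so (\ref{radial}) holds with $N(y)=|Dy|$ and $\gamma=r$. If $\Gamma$ is reducible, increase all its entries slightly.
\end{proof}

Part (i) is the result of \cite{HT,BHT,FH} for Lipschitz generators, now in every dimension. In part (ii), the value $r\sqrt T$ cannot be lowered. Indeed, for $h^i(z)=\sum_j\gamma_{ij}|z^j|$, a nonnegative Perron vector $w$ and $|u|=1$, we have $\phi^u_s(w)=e^{rs}w$. So $\rho(h)\ge r$, and Theorem \ref{main} below applies.

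\section{General Case}

We first pass from bodies to round gauges. Averaging over linear maps close to the identity is a classical way of smoothing a convex body.

\begin{proposition}\label{smooth}
For every $a>\rho(h)$ there is a round gauge $N$ such that $\nabla N(y)h(yq)\le a|q|N(y)$ for all $y\ne0$ and all $q$.
\end{proposition}

\begin{proof}
Let $N_0$ be the gauge of a body of rate $a_0<a$. Then $N_0(\phi^u_s(y))\le e^{a_0s}N_0(y)$ for $|u|\le1$. The one-sided directional derivative of $N_0$ therefore satisfies
$$N_0'(y;h(yu))\le a_0N_0(y).$$
Let $\eps\le1/2$, and let $\theta_\eps$ be a smooth probability density on the $n\times n$ matrices, supported in $\{|G-I|\le\eps\}$. Define
$$N(y)=\int N_0(Gy)\,\theta_\eps(G)\,dG+\eps|y| .$$
This is a gauge, and $N(y)\ge c|y|$ with $c>0$ independent of $\eps$.

Near a point $y_0\ne0$, write $y=H_yy_0$ with $H_y=I+(y-y_0)y_0^\top/|y_0|^2$. The change of variables $G\mapsto GH_y$ shows that $N$ is smooth there. Its Hessian dominates that of $\eps|y|$, so $N$ is round.

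On the support of $\theta_\eps$ we have $|Gh(yu)-h(Gyu)|\le C\eps|y|$. Also, $N_0'(y;\cdot)$ is Lipschitz, uniformly in $y$. Hence
$$\nabla N(y)h(yu)\le\int N_0'(Gy;h(Gyu))\,\theta_\eps(G)\,dG+C\eps|y|\le a_0N(y)+C\eps|y| .$$
For small $\eps$ this is at most $aN(y)$. We conclude by homogeneity.
\end{proof}

We next extend Proposition \ref{amplify} to two classes of generators satisfying (\ref{lip}).
\begin{itemize}
\item[(A)] $|f(t,y,z)-by-h(z)|\le\alpha_t+C(1+|y|+|z|)^\theta$ for some $b\in\R$ and $\theta\in[0,1)$.
\item[(B)] $h$ is linear and $f(t,y,z)=h(z)+f_0(t,y)$.
\end{itemize}
In both classes the generator may be random.

\begin{proposition}\label{perturb}
Assume (A) with $b=0$, or (B) with $f_0(t,0)=0$. Let $0\le a<\rho(h)$, $\delta>0$, $t_0\in(0,T)$ and $\ell=T-t_0$. For arbitrarily large $\sigma$, and with $R=e^{\delta\sigma^2}$, there exist
\begin{itemize}
\item a predictable $q$ with $|q|\le\sigma$, which vanishes on $[0,t_0]$ and is independent of $\F_{t_0}$;
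\item a solution on $[t_0,T]$, with generator $f$ and $Y\in{\cal S}^2$, such that
$$|Y_T|\le RM^q_T,\qquad |Y_{t_0}|\ge\tfrac12Re^{a\sigma\ell}\quad\text{a.s.}$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Case (A).} Copy the triple of Proposition \ref{amplify} onto $[t_0,T]$ and call it $(q,\hat Y,\hat Z)$. It is independent of $\F_{t_0}$. Let $(Y,Z)$ be the square-integrable solution with generator $f$ and terminal value $R\hat Y_T$. We apply (\ref{Lp}) to $Y-R\hat Y$ with
$$g_t=|f(t,R\hat Y_t,R\hat Z_t)-h(R\hat Z_t)|\le\alpha_t+CR^\theta(1+|\hat Y_t|+|\hat Z_t|),$$
and then to $\hat Y$. For every $p>1$ we obtain
$$|Y_{t_0}-R\hat Y_{t_0}|\le C_pR^\theta\|M^q_T\|_{L^p}\le C_pR\exp\Big(\sigma^2\Big[\frac{(p-1)\ell}2-(1-\theta)\delta\Big]\Big).$$
Fix $p$ so close to $1$ that the bracket is negative. The right-hand side is then $o(R)$ as $\sigma\to\infty$, while $|\hat Y_{t_0}|>e^{a\sigma\ell}$. This proves the claim.

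\emph{Case (B).} We use the Berger--Wang theorem \cite{BW}: the joint spectral radius of a bounded set of matrices is the supremum of ${\rm spr}(\Pi_1\cdots\Pi_m)^{1/m}$ over all finite products from the set, where ${\rm spr}$ denotes the spectral radius. By (\ref{jsr}), the joint spectral radius of $\Sigma_1$ is $e^{\rho(h)}$. So there are $s_0>0$ and
$$\Pi=e^{s_1A(u^1)}\cdots e^{s_mA(u^m)}\in\Sigma_{s_0}\qquad\text{with}\quad{\rm spr}(\Pi)>e^{as_0}.$$
Choose $r\in(e^{as_0},{\rm spr}(\Pi))$ different from the modulus of every eigenvalue of $\Pi$. There are a $\Pi$-invariant splitting $\R^n=E^+\oplus E^-$ with $E^+\ne\{0\}$, a number $\eps>0$, and a norm $\|y\|=\max(\|y^+\|,\|y^-\|)$, such that
$$\|\Pi^{-1}y^+\|\le(r+\eps)^{-1}\|y^+\|,\qquad\|\Pi y^-\|\le(r-\eps)\|y^-\| .$$

Let $J$ be a large integer, and put $\sigma=Js_0/\ell$ and $t_j=t_0+j\ell/J$. On each $[t_j,t_{j+1})$, let $q$ take the values $\sigma u^1,\dots,\sigma u^m$ in turn, for the durations $s_1/\sigma,\dots,s_m/\sigma$. Put $\tilde{\mathbb P}=M^q_T\cdot\mathbb P$ and $\tilde W=W-\int q^\top ds$. Since $q$ is deterministic, $\tilde W$ generates the same filtration as $W$. By It\^o's formula, $Y=M^qy$ and $Z=M^q(z+yq)$ solve the BSDE with generator $f$ provided that
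\begin{equation}\label{tilted}
-dy=\big(A(q_t)y+h(z)+\tilde f_0(t,y)\big)dt-z\,d\tilde W,\qquad \tilde f_0(t,y)=\frac{f_0(t,M^q_ty)}{M^q_t}.
\end{equation}
The function $\tilde f_0$ is $\kappa$-Lipschitz in $y$ and vanishes at $y=0$.

On $[t_j,t_{j+1}]$, let $\dot\Phi=\Phi A(q_t)$ with $\Phi_{t_j}=I$. Then $\Phi_{t_{j+1}}=\Pi$, and $\Phi$ and $\Phi^{-1}$ are bounded independently of $J$. Equation (\ref{tilted}) becomes
$$-d(\Phi y)=\Phi\big(h(z)+\tilde f_0(t,y)\big)dt-\Phi z\,d\tilde W,$$
a BSDE for $(\Phi y,\Phi z)$ whose Lipschitz constant does not depend on $J$. Its solution with a bounded value $y_{t_{j+1}}=\eta$ is bounded, and
$$y_{t_j}=\Pi\,\tilde\E[\eta|\F_{t_j}]+Q_j(\eta),\qquad Q_j(\eta)=\tilde\E\Big[\int_{t_j}^{t_{j+1}}\Phi\big(h(z)+\tilde f_0(t,y)\big)dt\,\Big|\,\F_{t_j}\Big].$$
We have $Q_j(0)=0$. By (\ref{Lp}) and the Cauchy--Schwarz inequality,
$$\|Q_j(\eta)-Q_j(\eta')\|_\infty\le C_1J^{-1/2}\|\eta-\eta'\|_\infty .$$

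We now follow the Lyapunov--Perron method, solving forward in $E^+$ and backward in $E^-$. Fix $e\in E^+$. On sequences $(y_j)_{0\le j\le J}$ with $y_j\in L^\infty(\F_{t_j})$, normed by $\max_jr^j\|y_j\|_\infty$, define $y\mapsto\hat y$ by
\begin{align*}
\hat y_0^+&=e,&\hat y^+_{j+1}&=\Pi^{-1}\big(y_j^+-Q_j^+(y_{j+1})\big),\\
\hat y_J^-&=0,&\hat y_j^-&=\Pi\,\tilde\E[y^-_{j+1}|\F_{t_j}]+Q_j^-(y_{j+1}),
\end{align*}
for $0\le j<J$. The Lipschitz constant of this map is at most
$$\max\Big(\frac{r+C_1J^{-1/2}}{r+\eps},\ \frac{r-\eps+C_1J^{-1/2}}{r}\Big),$$
which stays below a fixed number less than $1$ for large $J$. The image of $0$ has norm $\|e\|$, so the fixed point has norm at most $C\|e\|$.

At the fixed point, $y^+_{j+1}$ is $\F_{t_j}$-measurable. Hence $y_j=\Pi\,\tilde\E[y_{j+1}|\F_{t_j}]+Q_j(y_{j+1})$ for all $j<J$, and the $y_j$ are the values at the times $t_j$ of a bounded solution of (\ref{tilted}). Moreover $|y_J|\le C_2r^{-J}\|e\|$ and $|y_0|\ge c\|e\|$, with constants independent of $J$ and $e$. Take $\|e\|=Rr^J/C_2$. Then $|Y_T|\le RM^q_T$, and for large $J$,
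$$|Y_{t_0}|\ge cRr^J/C_2\ge Re^{as_0J}=Re^{a\sigma\ell}.$$
\end{proof}

\begin{theorem}\label{main}
Let $h$ be Lipschitz and positively homogeneous of degree one, and let $f$ satisfy (\ref{lip}).
\begin{itemize}
\item[(i)] Suppose that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{principal}
|f(t,y,z)-h(z)|\le\alpha_t+C_\eps(1+|y|)+\eps|z| .
\end{equation}
If $\mu>\rho(h)\sqrt T$ and $\E\psi_\mu(|\xi|)<\infty$, then (\ref{bsde}) has a unique admissible solution. It is the uniform limit in probability of the $Y^j$.
\item[(ii)] Suppose that (A) or (B) holds. If $0\le\mu<\rho(h)\sqrt T$, there is $\xi$ with $\E\psi_\mu(|\xi|)<\infty$ for which (\ref{bsde}) has no admissible solution. For this $\xi$, we have $\E|Y^j_{t_0}|\to\infty$ at some time $t_0\in(0,T)$.
\end{itemize}
Both (A) and (B) imply (\ref{principal}). For all these generators, the critical exponent is therefore exactly $\rho(h)\sqrt T$.
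\end{theorem}

\begin{proof}
(i) Choose $a\in(\rho(h),\mu/\sqrt T)$, and let $N$ be given by Proposition \ref{smooth}. By (\ref{principal}), condition (\ref{radial}) holds with $\gamma=a+C\eps$, where $C$ depends only on $N$. Choose $\eps$ so that $\gamma\sqrt T\le\mu$, and apply Theorem \ref{exist}.

(ii) In case (A), replacing $(Y_t,Z_t)$ by $e^{bt}(Y_t,Z_t)$ reduces the problem to $b=0$. In case (B), subtracting the square-integrable solution with terminal value $0$ reduces it to $f_0(t,0)=0$. Neither change affects admissibility or the integrability of the terminal value.

Choose $\ell<T$, $a<\rho(h)$ and $\delta>0$ such that
$$\mu\sqrt{\ell+2\delta}<a\ell,$$
and put $t_0=T-\ell$. Proposition \ref{perturb} gives a sequence $\sigma_k\to\infty$, with corresponding $R_k$, $q^k$ and solutions $Y^{(k)}$ on $[t_0,T]$. Put $L_k=\frac12R_ke^{a\sigma_k\ell}$, so that $|Y^{(k)}_{t_0}|\ge L_k$ and $L_k\to\infty$. By Proposition \ref{cost}, applied on $[t_0,T]$,
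$$\eps_k:=L_k^{-1}\,\E\psi_\mu(R_kM^{q^k}_T)\le C\exp\big(\sigma_k(\mu\sqrt{\ell+2\delta}-a\ell)\big)\longrightarrow0 .$$
After passing to a subsequence, we may assume that $\sum\eps_k<\infty$ and $\sum1/L_k\le1$. Since $\F_{t_0}$ is atomless, it contains disjoint events $\Omega_k$ with $\mathbb P(\Omega_k)=1/L_k$. Define
$$\xi=\sum_k{\bf 1}_{\Omega_k}Y^{(k)}_T .$$
As $M_T^{q^k}$ is independent of $\Omega_k$, we have $\E\psi_\mu(|\xi|)\le\sum_k\eps_k<\infty$.

Suppose that $(Y,Z)$ is an admissible solution. Proposition \ref{unique}, applied to ${\bf 1}_{\Omega_k}(Y-Y^{(k)})$ on $[t_0,T]$, shows that $Y_{t_0}=Y^{(k)}_{t_0}$ on $\Omega_k$. Therefore
$$\E|Y_{t_0}|\ge\sum_kL_k\,\mathbb P(\Omega_k)=\infty,$$
which contradicts admissibility.

Finally, (\ref{Lp}) shows that ${\bf 1}_{\Omega_k}Y^j_{t_0}\to{\bf 1}_{\Omega_k}Y^{(k)}_{t_0}$ in $L^2$ for each $k$. Fatou's lemma then gives $\E|Y^j_{t_0}|\to\infty$.
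\end{proof}

When $\rho(h)>0$ is the rate of a body with a round gauge, Theorem \ref{exist} shows that $f=h$ is also solvable at $\mu=\rho(h)\sqrt T$. For $n=1$ this is always the case. The last example shows that it can fail for systems.

\begin{example}\label{jordan}\rm
Let $n=2$, $d=1$, $T=1$ and $f(z)=(z^1+z^2,\,z^2)^\top$. By Example \ref{linear}, the critical exponent is $1$. Take
$$\xi=(0,g(W_1))^\top,\qquad g(x)=x^{-2}e^{x^2/2-x}\,{\bf 1}_{\{x\ge1\}} .$$
Since $\sqrt{2\log(1+g(x))}\le x+2$ for $x\ge1$, we have $\E\psi_1(|\xi|)\le C\int_1^\infty x^{-2}dx<\infty$.

Suppose that there is an admissible solution. On $[t_0,1]$ with $t_0>0$, the exponent $1$ is above the critical value $\sqrt{1-t_0}$. By Theorem \ref{main}(i), applied on this interval, the solution is the limit of the truncated ones. These solve a linear equation and are explicit. Passing to the limit, we find that for $t>0$ the first component of $Y_t$ is $v(t,W_t)$, where
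$$v(t,x)=\E\big[e^{G-s/2}(G-s)\,g(x+G)\big],\qquad s=1-t,\quad G\sim{\cal N}(0,s).$$
Near $(t,x)=(0,0)$, the negative part of the integrand is bounded. At $(0,0)$, the expectation is a positive multiple of $\int_1^\infty(y-1)y^{-2}dy=\infty$. By Fatou's lemma, $v(t,W_t)\to\infty$ a.s. as $t\downarrow0$. This contradicts the continuity of $Y$.
\end{example}

\end{document}
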